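\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A Short Proof that Differential Privacy and Sublinear Time\\
Can Be Incompatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blocki, Fichtenberger, Grigorescu and Mukherjee showed that the one-way
marginals of a secret-shared database can be estimated privately, and can be
estimated from a small part of the input, but that no algorithm does both.
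Their proof pads and permutes a Tardos fingerprinting code and runs a
reidentification attack through a simulated oracle. We give a short proof of
the same lower bound that uses no code and no simulation, and relies only on
the inequalities of Markov and Hoeffding. Every row receives a score. Accuracy
makes the total score large, privacy keeps each score small, and a row that is
mostly unread contributes nothing in expectation.
\end{abstract}

\section{Introduction}

Two common demands on the analysis of a large database are that it protect the
individuals in the data, as formalized by \emph{differential privacy} (DP),
and that it read only a small part of the data. Since unread records cannot
leak, the second demand appears to help with the first. Blocki, Fichtenberger,
Grigorescu and Mukherjee~\cite{BFGM25} proved that the two can nevertheless
conflict. This paper gives an elementary proof of their theorem.

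\medskip\noindent{\bfseries The Model. }
The \emph{one-way marginals} of a database $X\in\{0,1\}^{n\times d}$ are its
$d$ column averages. In the problem $\cP_{SS}$ of~\cite{BFGM25}, each row is
stored as $2d$ Shamir shares. An algorithm reads shares adaptively, at the cost
of one \emph{attribute query} each, and must approximate the marginals.

\medskip\noindent{\bfseries Sample Complexity Bounds Do Not Suffice. }
Private estimation of the marginals requires $n=\tilde\Omega(\sqrt d)$
rows~\cite{BUV18}. However, a private algorithm that decodes only $c$ rows need
not give an equally private algorithm for $c$-row databases. It picks its rows
adaptively, and part of its privacy may come from keeping that choice secret.

\medskip\noindent{\bfseries The Existing Proof. }
The argument of~\cite{BFGM25} starts from Tardos's theorem on optimal
fingerprinting codes~\cite{Tardos08}. It permutes the rows of the code, adds
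constant columns, and permutes the columns, so that an answer feasible for the
whole codebook is likely to be feasible for a sample of it. An adversary
holding $c$ codewords then simulates the secret-shared input, completing the
polynomials as the queries arrive, and traces the output back to one codeword.

\medskip\noindent{\bfseries Our Contribution. }
We replace all of these steps, including Tardos's theorem, by three short
lemmas and one inequality. The resulting separation is the following.

\begin{theorem}[Informal Theorem, cf.~\cite{BFGM25}]\label{thm:informal}
There is a problem $\cP$, on inputs with $n$ rows and total size $m$, with the
following properties.
\begin{enumerate}
\item Some $(1,o(1/n))$-DP algorithm solves $\cP$ with $O(m)$ queries and time.
\item Some non-private algorithm solves $\cP$ with $O(m^{2/3}\log m)$ queries
and time.
\item Every $(1/3,1/3)$-accurate, $(O(1),o(1/n))$-DP algorithm for $\cP$ needs
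$\Omega(m/\log m)$ queries and time.
\end{enumerate}
\end{theorem}

The formal lower bound is Theorem~\ref{thm:main}. It says that for every $n$,
$d$ and $\eps$, an accurate $(\eps,\frac1{100n})$-DP algorithm for $\cP_{SS}$
makes at least
\[
\frac{d}{100}\sqrt{\frac{d}{\eps+\ln(100n)}}
\]
queries. For $\eps=O(1)$ and $n\le d^{O(1)}$ this is the bound
$\Omega(d\sqrt{d/\log d})$ of the Main Theorem of~\cite{BFGM25}. The condition
on $n$ is implicit in that paper, which focuses on $n\approx\sqrt d$ and uses a
code whose length grows with $\log n$. It is also necessary: in
Section~\ref{sec:tight} we show that fewer queries suffice for every
superpolynomial $n$. The proof of the lower bound is contained in
Sections~\ref{sec:scores} and~\ref{sec:ss}.

\subsection{Technical Overview}

{\bfseries Scores. }
Draw the rows $x_i$ from a product distribution with a random mean $p$, round
the output to a sign vector $y$, and give row $i$ the score
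$Z_i=\langle y,x_i-p\rangle$. Accuracy forces the scores to sum to $\Omega(d)$
in expectation. Privacy makes it unlikely that any score exceeds
$t\approx\sqrt{d\log n}$. Both estimates are of a standard kind, and we prove
them in full.

\medskip\noindent{\bfseries Only Opened Rows Count. }
Call a row \emph{opened} if more than $d$ of its shares are read. A run that
leaves row $i$ unopened learns nothing about $x_i$, so $Z_i$ has mean exactly
zero over such runs. The total score must therefore come from opened rows, at
about $t$ or less per row. This takes $\Omega(d/t)$ opened rows, and each costs
more than $d$ queries.

Accuracy and privacy are applied only to the actual $n$-row input. We never
pass to a smaller database, which is the step that calls for padding,
permutations and simulation in~\cite{BFGM25}.

\section{Related Work}

The problem $\cP_{SS}$, the separation, and the idea of counting the rows that
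receive more than $d$ queries are due to~\cite{BFGM25}. We know of no other
proof of their theorem.

Fingerprinting codes, in particular those of Tardos~\cite{Tardos08}, were
brought to sample complexity lower bounds for DP by Bun, Ullman and
Vadhan~\cite{BUV18}. Dwork, Smith, Steinke, Ullman and Vadhan~\cite{DSSUV15}
analyzed an inner-product score directly, by means of a derivative identity now
known as a fingerprinting lemma~\cite{BSU17}. Section~\ref{sec:scores} is an
instance of their method, with constants fitted to $(1/3,1/3)$-accuracy, and we
claim no novelty for it. We draw the log-odds uniformly as Peter, Tsfadia and
Ullman do~\cite{PTU24}, and use the exponential-family form of the identity
found in~\cite{KMS22,LT24}. Feldman, Lyu and Talwar~\cite{FLT26} recently gave
a simple information-theoretic route to the sample complexity bound. These
works bound the number of rows that must exist. What we add is that the score
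can be charged to the rows that an adaptive algorithm opens
(Lemma~\ref{lem:unopened} and inequality~\eqref{eq:split}).

For separations between private and non-private algorithms in terms of memory,
see~\cite{DSWZ23,ELM26}.

\section{Preliminaries}

Two $n$-row databases are \emph{neighbors} if they agree outside of one row. We
write $x_1,\dots,x_n$ for the rows of $X\in\{0,1\}^{n\times d}$ and
$\bar x=\frac1n\sum_i x_i$ for its vector of marginals.

\begin{definition}[Differential Privacy~\cite{DMNS06}]
A randomized algorithm $\cM$ is $(\eps,\delta)$-DP if
$\Pr[\cM(X)\in T]\le e^{\eps}\Pr[\cM(X')\in T]+\delta$ for all neighbors $X,X'$
and all sets $T$ of outputs.
\end{definition}

\begin{definition}[Accuracy]
A randomized algorithm $\cM\colon\{0,1\}^{n\times d}\to\bbR^d$ is
$(\alpha,\beta)$-accurate if
$\Pr[\|\cM(X)-\bar x\|_\infty>\alpha]\le\beta$ for every $X$.
\end{definition}

We use Hoeffding's inequality~\cite{Hoeffding63}: a sum of $N$ independent
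mean-zero variables, each confined to an interval of length $1$, exceeds $t>0$
with probability at most $e^{-2t^2/N}$. The next theorem is needed only for
upper bounds.

\begin{theorem}[{Bounded-Noise Mechanism, special case of~\cite[Theorem~1.1]{DK22}}]
\label{thm:dk}
There is a constant $C$ such that the following holds for all large $d$. If
$e^{-3\sqrt d}\le\delta\le1/2$ and $n\ge C\sqrt{d\ln(1/\delta)}$, then adding
suitable i.i.d.\ noise of magnitude at most $1/10$ to the $d$ marginals is
$(1,\delta)$-DP.
\end{theorem}

\section{Scores of a Random Database}\label{sec:scores}

Let $\cM\colon\{0,1\}^{n\times d}\to\bbR^d$ be a randomized algorithm. The
lower bound analyzes a single experiment.
\begin{enumerate}
\item Draw $\theta$ uniformly from $[-4,4]^d$ and put
$p_j=e^{\theta_j}/(1+e^{\theta_j})$.
\item Draw the entries of $X$ independently, with $\Pr[x_{ij}=1]=p_j$.
\item Run $\cM(X)$. Put $y_j=1$ if its $j$-th answer is at least $1/2$, and
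$y_j=-1$ otherwise.
\end{enumerate}
The \emph{score} of row $i$ is $Z_i=\langle y,x_i-p\rangle$. Note that
$|Z_i|\le d$.

\begin{lemma}[The Total Score Is Large]\label{lem:total}
If $\cM$ is $(1/3,1/3)$-accurate, then $\sum_i\E[Z_i]\ge d/36$.
\end{lemma}
\begin{proof}
Fix a column $j$ and all coordinates of $\theta$ other than $\theta_j$. Let
$h(v)$ be the expectation of $y_j$ given that column $j$ equals
$v\in\{0,1\}^n$. It does not depend on $\theta_j$, because $\cM$ sees only $X$.
With $|v|=\sum_i v_i$,
\[
g(\theta_j):=\E[y_j\mid\theta]
=\sum_{v}h(v)\,\frac{e^{\theta_j|v|}}{(1+e^{\theta_j})^n}.
\]
Differentiating multiplies the term of $v$ by $|v|-np_j$, so
\[
g'(\theta_j)=\E\Big[\,y_j\sum_i(x_{ij}-p_j)\Bigm|\theta\,\Big].
\]
Averaging over $\theta_j\in[-4,4]$ shows that column $j$ contributes
$(g(4)-g(-4))/8$ to the expected total score.

If $\theta_j=-4$, then $p_j<1/54$, and Markov's inequality gives
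$\Pr[\bar x_j\ge1/6]\le1/9$. When $\bar x_j<1/6$ and the error is at most
$1/3$, we have $y_j=-1$. Hence $\Pr[y_j=1]\le1/9+1/3=4/9$, that is,
$g(-4)\le-1/9$. Symmetrically, $g(4)\ge1/9$. Each of the $d$ columns thus
contributes at least $1/36$.
\end{proof}

\begin{lemma}[Each Score Is Small]\label{lem:tail}
If $\cM$ is $(\eps,\delta)$-DP, then $\Pr[Z_i>t]\le e^{\eps-2t^2/d}+\delta$ for
every $i$ and $t>0$.
\end{lemma}
\begin{proof}
Let $y'$ be the sign vector from a run of $\cM$ on $X$ with row $i$ replaced by
zeros. Applying privacy for each fixed $(\theta,X)$ and then averaging gives
\[
\Pr[Z_i>t]\le e^{\eps}\Pr[\langle y',x_i-p\rangle>t]+\delta .
\]
Given $\theta$, the row $x_i$ is independent of $y'$. So given $\theta$ and
$y'$, the $d$ terms $y'_j(x_{ij}-p_j)$ are independent, have mean zero, and lie
in intervals of length $1$. Hoeffding's inequality bounds the probability on
the right by $e^{-2t^2/d}$.
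\end{proof}

\section{Lower Bound}

We prove the lower bound in Section~\ref{sec:ss} and deduce
Theorem~\ref{thm:informal} in Section~\ref{sec:sep}.
Section~\ref{sec:tight} shows that the dependence on $n$ is the right one.

\subsection{Using a Hiding Encoding}\label{sec:ss}

An \emph{encoding} $\Enc$ is a randomized map from a row $x\in\{0,1\}^d$ to a
header and a string of $w$ cells, all over finite alphabets.

\begin{definition}[Hiding]
An encoding is $q$-hiding if, for every fixed set of at most $q$ positions, the
joint distribution of the header and the cells in these positions is the same
for all $x$.
\end{definition}

\begin{definition}[Shamir Encoding~\cite{Shamir79,BFGM25}]\label{def:shamir}
Let $\bbF$ be a finite field with more than $4d$ elements. To compute $SS(x)$,
choose random distinct points $r_1,\dots,r_{3d}\in\bbF$. Choose $f$ uniformly
among the polynomials of degree less than $2d$ for which
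$(f(r_1),\dots,f(r_d))=x$. The header is $(r_1,\dots,r_d)$, and the $w=2d$
cells are the pairs $(r_k,f(r_k))$ with $d<k\le3d$.
\end{definition}

\begin{definition}[The Problem $\cP_{\Enc}$]
Given encodings of the rows of a database $X\in\{0,1\}^{n\times d}$,
approximate $\bar x$. The case $\Enc=SS$ is the problem $\cP_{SS}$
of~\cite{BFGM25}.
\end{definition}

\noindent{\bfseries Query Model. }
An algorithm $\cA$ receives all headers for free. An attribute query returns
one cell of one row, and queries may be adaptive. Let $\cM_{\cA}$ be the
algorithm that encodes the rows of $X$ independently and runs $\cA$ on the
result. If $\cA$ is accurate on every encoded database, then $\cM_{\cA}$ is
accurate. If $\cA$ is $(\eps,\delta)$-DP with respect to changing one encoded
row, then $\cM_{\cA}$ is $(\eps,\delta)$-DP, as one sees by giving the common
rows of two neighbors the same encodings. The lower bound uses only these two
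properties of $\cM_{\cA}$.

\begin{lemma}\label{lem:hiding}
The Shamir encoding is $d$-hiding, even for fixed points $r_1,\dots,r_{3d}$.
\end{lemma}
\begin{proof}
Take any $d$ cells. By interpolation, evaluation at their $d$ points and at
$r_1,\dots,r_d$ is a bijection from the polynomials of degree less than $2d$
onto $\bbF^{2d}$. The values in these cells are therefore uniform on $\bbF^d$,
whatever $x$ is.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Enc$ be $q$-hiding and let $\delta\le1/(100n)$. If an algorithm $\cA$ for
$\cP_{\Enc}$ is $(1/3,1/3)$-accurate and $(\eps,\delta)$-DP and makes at most
$s$ attribute queries in expectation, then
\[
s\ \ge\ \frac{q}{100}\sqrt{\frac{d}{\eps+\ln(100n)}}\,.
\]
In particular, for $n\le d^{O(1)}$, every $(1/3,1/3)$-accurate,
$(O(1),o(1/n))$-DP algorithm for $\cP_{SS}$ has
$s=\Omega(d\sqrt{d/\log d})$.
\end{theorem}

To prove it, run the experiment of Section~\ref{sec:scores} with
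$\cM=\cM_{\cA}$. Let $S$ be the set of \emph{opened} rows, those in which $\cA$
reads more than $q$ cells. Clearly $s\ge q\,\E|S|$.

\begin{lemma}[Unopened Rows Contribute Nothing]\label{lem:unopened}
$\E[Z_i\,\ind{i\notin S}]=0$ for every $i$.
\end{lemma}
\begin{proof}
Condition on $\theta$, on the coins of $\cA$, and on the encodings of all rows
other than $i$. Then $x_i$ has mean $p$, and $\cA$ is a deterministic decision
tree on $\Enc(x_i)$. Each leaf determines $y$ and whether $i\in S$. Consider a
leaf with $i\notin S$. It is reached exactly when the header and at most $q$
specified cells take specified values. Since $\Enc$ is $q$-hiding, this event
is independent of $x_i$. Given that the leaf is reached, $x_i$ therefore still
has mean $p$ while $y$ is constant, so $Z_i=\langle y,x_i-p\rangle$ has mean
zero. Summing over these leaves proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
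Put $L=\eps+\ln(100n)$ and $t=\sqrt{dL/2}$, so that $\Pr[Z_i>t]\le1/(50n)$ by
Lemma~\ref{lem:tail}. Since $Z_i\le d$, in every outcome we have
\begin{equation}\label{eq:split}
Z_i\ \le\ Z_i\,\ind{i\notin S}+t\,\ind{i\in S}+d\,\ind{Z_i>t}.
\end{equation}
Take expectations and sum over $i$. By Lemmas~\ref{lem:total}
and~\ref{lem:unopened},
\[
\frac d{36}\ \le\ 0+t\,\E|S|+\frac d{50}.
\]
Hence $\E|S|\ge\frac{7d}{900t}=\frac{7\sqrt2}{900}\sqrt{d/L}
\ge\frac1{100}\sqrt{d/L}$, and $s\ge q\,\E|S|$ gives the bound. For $\cP_{SS}$
we may take $q=d$ by Lemma~\ref{lem:hiding}.
\end{proof}

\begin{remark}
The set $S$ need not be a private function of the input.
Inequality~\eqref{eq:split} lets us apply privacy only to the event $Z_i>t$,
which does not involve $S$.
\end{remark}

\subsection{The Separation}\label{sec:sep}

We measure time with unit cost for an arithmetic operation, a field operation,
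or a draw of a random index or noise value. The query bounds below hold for
$\cP_{SS}$ itself. To obtain the stated running times as well, we adjust the
encoding so that a row can be decoded in linear time.

\begin{proof}[Proof of Theorem~\ref{thm:informal}]
Let $n=\lceil C\sqrt{d\ln d}\,\rceil$, with $C$ from Theorem~\ref{thm:dk}. Take
any $(w/2)$-hiding encoding with $w=O(d\log d)$ cells from which the row can be
recovered, for example $SS$. The input has $m=nw$ cells. Since $w=O(n^2)$, we
have $w=O(m^{2/3})$, and also $\log m=\Theta(\log d)$.
\begin{enumerate}
\item Decode every row and apply Theorem~\ref{thm:dk} with $\delta=1/d=o(1/n)$.
This takes $m$ queries, and the error is at most $1/10$.
\item Decode $\lceil50\ln(20d)\rceil$ independent uniformly random rows and
output their average. By Hoeffding's inequality and a union bound over the
columns, this is $(1/10,1/10)$-accurate. It takes
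$O(w\log d)=O(m^{2/3}\log m)$ queries.
\item By Theorem~\ref{thm:main}, an accurate private algorithm needs
$\Omega(w\sqrt{d/\log d})=\Omega(m/\log m)$ queries, and hence that much time.
\end{enumerate}

The first two bounds also hold for time if a row can be decoded in time $O(w)$.
To arrange this, let $d$ be a power of two and let $|\bbF|$ be a prime congruent
to $1$ modulo $4d$. (By Linnik's theorem there is one of size $d^{O(1)}$.) Fix
$\zeta\in\bbF$ of order $4d$. In Definition~\ref{def:shamir}, use $d$ fixed odd
powers of $\zeta$ as $r_1,\dots,r_d$ and the $2d$ even powers as the other
points. Split each of the $2d$ stored values of $f$ into $\ell=\log_2d$ summands,
uniformly random subject to their sum, and put each summand in its own cell.
Then $w=2d\ell$.

Any $d\ell$ cells contain all the summands of at most $d$ values, and the
remaining cells among them are uniform and independent of the rest. By
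Lemma~\ref{lem:hiding}, the encoding is $(w/2)$-hiding. To decode, add up the
summands, recover $f$ with one fast Fourier transform, and evaluate it at the
powers of $\zeta$ with another. This takes time $O(d\log d)=O(w)$.
\end{proof}

\subsection{The Dependence on the Number of Rows}\label{sec:tight}

This subsection is not needed for the results above. It shows that the
$\log n$ in Theorem~\ref{thm:main} cannot be replaced by $\log d$ for
arbitrary $n$. We use two standard facts about an $(\eps,\delta)$-DP algorithm.
First, by iterating the definition, it is $(k\eps,ke^{k\eps}\delta)$-DP with
respect to changing $k$ rows. Second, running it on a uniformly random subset
that contains a $\gamma$ fraction of the rows is
$(\ln(1+\gamma(e^\eps-1)),\gamma\delta)$-DP~\cite{BBG18}.

\begin{theorem}\label{thm:tight}
Let $d$ be large, let $k$ be an integer with $\ln d\le k\le\sqrt d$, and let
$n\ge e^{2k}$. Then $\cP_{SS}$ has a $(1/3,1/3)$-accurate,
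$(1,\frac1{dn})$-DP algorithm that makes $O(d\sqrt{d/k})$ queries.
\end{theorem}
\begin{proof}
Decode a random set of $c=\lceil C\sqrt{3d/k}\,\rceil$ rows, using $2dc$
queries. Make $k$ copies of each, and apply Theorem~\ref{thm:dk} with
$\delta=e^{-3k}$ to these $ck$ rows. Since $c=\Omega(d^{1/4})$, Hoeffding's
inequality, which also holds for sampling without
replacement~\cite{Hoeffding63}, shows that all marginals of the sample are
within $1/10$ of the true ones with probability $1-o(1)$. The total error is
then at most $1/5$.

By the first fact, the output is $(k,ke^{-2k})$-DP as a function of the sample.
For large $d$ we have $ck\le d\le e^k$. So $\gamma=c/n$ satisfies
$\gamma e^k\le1$ and $\gamma ke^{-2k}\le1/(dn)$, and the second fact gives the
claimed privacy.
\end{proof}

Take $k=\lfloor\min\{\frac12\ln n,\sqrt d\}\rfloor$. For
$d^3\le n\le e^{\sqrt d}$, Theorems~\ref{thm:main} and~\ref{thm:tight} show that
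the query complexity of $\cP_{SS}$ under $(1,\frac1{dn})$-DP is
$\Theta(d\sqrt{d/\log n})$. For every $n=d^{\omega(1)}$, the algorithm makes
$o(d\sqrt{d/\log d})$ queries. Thus Theorem~\ref{thm:main} gives the bound
of~\cite{BFGM25} in the entire range of $n$ in which it is true.

\end{document}
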